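\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{cora}[thma]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\YY}{\mathcal Y}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\normal}{\trianglelefteq}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1}: \textit{#2}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
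\DeclareMathOperator{\hyp}{hyp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\newcommand{\GammaL}{\Gamma\mathrm L}

\title{Strongly Closed Subgroups and Quotients of Fusion Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p\geq5$, and let $T$ be a strongly closed subgroup of a saturated fusion system $\F$ on a finite $p$-group. We prove that $\F$ has a normal subsystem on a subgroup $T^+\geq T$ with $T^+/T\leq O_p(\F/T)$. Hence the kernel of a morphism onto a fusion system with no non-trivial normal $p$-subgroup always carries a normal subsystem, and every proper quotient of a simple fusion system comes from a finite group with a normal Sylow $p$-subgroup. The theorem is false for $p=3$.
\end{abstract}

\section{Introduction}

In a finite group, the kernels of homomorphisms are exactly the normal subgroups. For a saturated fusion system $\F$ the two notions come apart. The quotients of $\F$ are the systems $\F/T$ with $T$ strongly $\F$-closed, but there need not be a normal subsystem on $T$. Following Craven \cite{craven}, we call $T$ \emph{based} if there is one. Aschbacher \cite{asch08} found strongly closed subgroups that are not based, and Craven showed that allowing weakly normal subsystems makes no difference.

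In particular, a simple fusion system, one with no proper, non-trivial normal subsystem, can have proper, non-trivial quotients. There are many exotic examples (see \cite{cos}). This raises the question of how far a strongly closed subgroup can be from being based. Could one non-abelian simple fusion system be a proper quotient of another, for instance? For fusion systems of finite groups such questions are settled by the classification of strongly closed subgroups due to Foote \cite{foote} and Flores and Foote \cite{ff}; see also Oliver and Ruiz \cite{or}. Our main result applies to all saturated fusion systems.

\begin{thma}\label{thm:main}
Let $p\geq5$, let $\F$ be a saturated fusion system on a finite $p$-group $S$, and let $T$ be a strongly $\F$-closed subgroup of $S$. There is a normal subsystem of $\F$ on a subgroup $T^+\geq T$ such that $T^+/T\leq O_p(\F/T)$.
\end{thma}

The first consequence is that a large class of morphisms have normal subsystems as kernels.

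\begin{cora}\label{cor:kernel}
Let $p\geq5$. If $T$ is strongly closed in a saturated fusion system $\F$ and $O_p(\F/T)=1$, then $T$ is based.
\end{cora}

The second describes the quotients of simple systems.

\begin{cora}\label{cor:simple}
Let $p\geq5$, let $\F$ be a simple fusion system on $S$, and let $T\neq1$ be strongly $\F$-closed. Then $\F/T$ is the fusion system of a group $(S/T)\rtimes\Gamma$, where $\Gamma$ is a $p'$-group. In particular, a proper quotient of a simple fusion system is neither exotic nor non-abelian simple.
\end{cora}

The third says that Aschbacher's Jordan--H\"older theory \cite{asch11}, which is built from normal subsystems, also governs arbitrary quotients.

\begin{cora}\label{cor:jh}
Let $p\geq5$. Every non-abelian composition factor of a quotient of a saturated fusion system $\F$ is a composition factor of $\F$.
\end{cora}

Theorem \ref{thm:main} and Corollary \ref{cor:kernel} fail for $p=3$ (Example \ref{ex:three}). We do not decide whether Corollary \ref{cor:simple} holds for $p=3$, and we do not treat $p=2$. The proof depends on the classification of the finite simple groups through Theorems \ref{thm:ff} and \ref{thm:ms}, but it uses no classification of fusion systems.

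We construct the normal subsystem as the kernel of a homomorphism from a linking locality to a finite group. The homomorphism is defined first on the normalizer of $T$, and is then extended to smaller and smaller objects, in the manner of Chermak's descent \cite{chermak13}. Each obstruction to extending it lies in a finite subgroup of the locality (Section \ref{sec:extend}). In Section \ref{sec:bad} we use pushing up to reduce to a product of groups $V\rtimes\SL_2(q)$, with $V$ the natural module; for an earlier use of pushing up in fusion systems see \cite{henke11}.

Such groups cannot be ruled out, since they include the abelian pearls of Grazian \cite{grazian}. Sections \ref{sec:natural} and \ref{sec:torus} deal with them, by controlling the normal closure of a torus of $\SL_2(q)$ in the overgroups that we need. Here we study a tower of normalizers, an idea that comes from H\'ethelyi's work on soft subgroups \cite{hethelyi}. In our setting $q$ is arbitrary and the centralizer of $V$ need not be abelian. Section \ref{sec:proof} completes the proof, and Section \ref{sec:cor} contains the corollaries.

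\medskip

We refer to \cite{ako} for the basic theory of fusion systems. Maps are written on the right.

\section{Definitions and Notation}

Throughout, $\F$ is a saturated fusion system on a finite $p$-group $S$, and $T$ is a strongly $\F$-closed subgroup. The hyperfocal subgroup $\hyp(\F)$ is generated by the subgroups $[R,\alpha]$, where $R\leq S$ and $\alpha$ is a $p'$-element of $\Aut_\F(R)$. It is the subgroup on which $O^p(\F)$ is defined.

\begin{defn}
A subgroup $Q$ of $T$ is \emph{$T$-centric} if $C_T(Q')\leq Q'$ for every $\F$-conjugate $Q'$ of $Q$.
\end{defn}

By the extension axiom it is enough to check one fully centralized conjugate. Overgroups in $T$ of $T$-centric subgroups are $T$-centric.

\begin{defn}
A finite group is a \emph{Goldschmidt group} if a Sylow $p$-subgroup is normal in its $p$-fusion system.
\end{defn}

We use localities $(\LL,\Delta,S)$ as in \cite{chermak13,chermak22,henke19}. For a word $w$ in $\LL$, let $S_w$ be the largest subgroup of $S$ that is conjugated into $S$ by the entries of $w$ in succession. The product of $w$ is defined exactly when $S_w\in\Delta$. We say that $f\in\LL$ is \emph{defined on} $Q$ if $Q\leq S_f$.

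For $Q\in\Delta$ the normalizer $N_\LL(Q)$ is a finite group, and an element $f$ defined on $Q$ conjugates it isomorphically to $N_\LL(Q^f)$. Every $\F$-morphism with domain $Q$ is conjugation by such an element. If $Q$ is fully normalized then $N_\LL(Q)$ has Sylow $p$-subgroup $N_S(Q)$ and fusion system $N_\F(Q)$. The locality is a \emph{linking locality} if $\Delta$ contains the centric radical subgroups and every $N_\LL(Q)$ has characteristic $p$.

Finally, let $W$ be a faithful $\mathbb F_pG$-module. An elementary abelian $p$-subgroup $A$ of $G$ is an \emph{offender} if $|W:C_W(A)|\leq|A|$, and a \emph{best offender} if $|B||C_W(B)|\leq|A||C_W(A)|$ for all $B\leq A$. A non-trivial offender contains a non-trivial best offender. We call $A$ a \emph{strong dual offender} if $[w,A]=[W,A]$ for all $w\in W\setminus C_W(A)$.

\section{Results from the Literature}

We begin with fusion systems and localities.

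\begin{prop}[{\cite[Proposition I.4.6]{ako}}]\label{prop:series}
A subgroup of $S$ is normal in $\F$ if and only if it has a central series whose terms are all strongly $\F$-closed.
\end{prop}

\begin{thm}[Craven \cite{craven}, Aschbacher \cite{asch11}]\label{thm:basic}
Let $\E$ be a weakly normal subsystem of $\F$ on $S_0$.
\begin{enumerate}
\item $O^{p'}(\E)$ is normal in $\F$, and is the smallest weakly normal subsystem of $\F$ on $S_0$.
\item Every $\F$-morphism between subgroups of $S_0$ is an element of $\Aut_\F(S_0)$ followed by a morphism in $\E$. Hence an $\Aut_\F(S_0)$-invariant weakly normal subsystem of $\E$ is weakly normal in $\F$.
\item An intersection of based subgroups is based.
\item If $\E$ is normal, then there is a normal subsystem $C_\F(\E)$ of $\F$, contained in $C_\F(S_0)$, whose underlying group contains every $R\leq S$ with $\E\leq C_\F(R)$.
\end{enumerate}
\end{thm}

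\begin{thm}[Chermak, Henke]\label{thm:loc}
Let $\Delta$ be a set of quasicentric subgroups that contains the centric radical subgroups and is closed under $\F$-conjugacy and overgroups. There is a linking locality $(\LL,\Delta,S)$ over $\F$, and $C_\LL(Q)$ is a $p$-group for all $Q\in\Delta$ \cite{chermak13,henke19}. For any linking locality $(\LL,\Delta,S)$ over $\F$ the following hold.
\begin{enumerate}
\item The based subgroups are the subgroups $\NN\cap S$, where $\NN$ is a partial normal subgroup of $\LL$ \cite{ch}.
\item If $Y\leq Z(\F)$ then $\LL/Y$ is a linking locality over $\F/Y$ \cite{henke19}.
\item If $T\in\Delta$ and $\NN$ is a partial normal subgroup containing $T$, then $\LL/\NN$ is the group $N_\LL(T)/(\NN\cap N_\LL(T))$ \cite{chermak22}.
\end{enumerate}
\end{thm}

Next come three theorems on finite groups, each stated only for $p\geq5$.

\begin{thm}[Flores--Foote {\cite[Theorem 1.2]{ff}}]\label{thm:ff}
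Let $p\geq5$, let $P$ be a strongly closed $p$-subgroup of a finite group $G$, and let $K=\gen{P^G}$. Let $O$ be the largest normal subgroup of $G$ of which $P\cap O$ is a Sylow $p$-subgroup. If $P$ is not a Sylow $p$-subgroup of $K$, then $G/O$ has a normal subgroup $L=L_1\times\dots\times L_r\neq1$ such that $L(PO/O)$ is a subgroup of $p'$-index in $KO/O$. Each $L_i$ is simple, meets $PO/O$ non-trivially, and is one of
\begin{enumerate}
\item a group of Lie type in characteristic other than $p$, whose Sylow $p$-subgroups are abelian but not elementary abelian,
\item $\PSU_3(p^a)$, or
\item $Co_2$, $Co_3$, $HS$ or $McL$ with $p=5$, or $J_4$ with $p=11$.
\end{enumerate}
In the last two cases a Sylow $p$-subgroup of $L_i$ has class $2$ and meets $PO/O$ in its centre. In particular, $N_K(P)/P$ always has abelian Sylow $p$-subgroups.
\end{thm}

The only groups of Lie type in characteristic $p$ on this list are the groups $\PSU_3(p^a)$.

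\begin{thm}[Meierfrankenfeld--Stellmacher \cite{ms}]\label{thm:ms}
Let $p\geq5$, let $G$ be a finite group with $O_p(G)=1$, and let $W$ be a faithful $\mathbb F_pG$-module.
\begin{enumerate}
\item The best offenders generate a central product of quasisimple groups of Lie type in characteristic $p$, none of type $\PSU_3$.
\item If $W$ is irreducible and $G\neq1$ is generated by strong dual offenders, then $G$ is $\SL_d(p^a)$ or $\mathrm{Sp}_d(p^a)$, and $W$ is a natural module.
\end{enumerate}
\end{thm}

\begin{thm}[Bundy--Hebbinghaus--Stellmacher \cite{bhs}]\label{thm:bhs}
Let $p\geq5$, and let $G$ be a finite group of characteristic $p$ with Sylow $p$-subgroup $P$. Suppose that $G$ is not generated by the normalizers of the non-trivial characteristic subgroups of $P$. Then $G$ has a subnormal subgroup $V\rtimes\SL_2(q)$, with $q$ a power of $p$ and $V$ the natural module, whose distinct conjugates commute.
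\end{thm}

We also use the following results from \cite{gorenstein}.
\begin{itemize}
\item The $A\times B$ lemma: if a $p'$-element commutes with a $p$-group $B$, both act on a $p$-group $R$, and the element centralizes $C_R(B)$, then it centralizes $R$.
\item A $p$-group has a \emph{critical subgroup}. This is characteristic, has class at most $2$, and admits every $p'$-group of automorphisms faithfully.
\item The Hall--Higman theorem: on a faithful $\mathbb F_p$-module for a $p$-soluble group $G$ with $O_p(G)=1$, an element of order $p$ has minimal polynomial of degree at least $p-1$.
\item Dickson's theorem: for $p\geq5$, a subgroup of $\SL_2(q)$ generated by $p$-elements is either a $p$-group or $\GL_2(q)$-conjugate to a subfield subgroup $\SL_2(q_0)$.
\end{itemize}
Standard facts about groups of Lie type are taken from \cite{gls}.

\section{Preliminary Results}

\begin{lem}\label{lem:gold}
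The class of Goldschmidt groups is closed under quotients and subgroups of $p'$-index, and contains all central extensions of groups with abelian Sylow $p$-subgroups. A finite group $G$ with Sylow $p$-subgroup $P$ has a largest normal Goldschmidt subgroup. It contains every subnormal Goldschmidt subgroup, and its intersection with $P$ lies in $O_p(\F_P(G))$.
\end{lem}
\begin{proof}
The first sentence follows from Proposition \ref{prop:series}. Let $N\normal G$. If $N$ is Goldschmidt, then the terms of the upper central series of $N\cap P$ are strongly closed in $N$, and so in $G$ by the Frattini argument. Hence $N\cap P\leq O_p(\F_P(G))$. The converse follows from Proposition \ref{prop:series}. Therefore a product of normal Goldschmidt subgroups is Goldschmidt. The largest one is characteristic, which gives the statement about subnormal subgroups.
\end{proof}

\begin{lem}\label{lem:cr}
If $R$ is centric and radical in $\F$, then $R\cap T$ is $T$-centric. Moreover, $\F$ is generated by the subsystems $N_\F(Q)$ with $Q$ fully normalized and $T$-centric.
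\end{lem}
\begin{proof}
By applying a morphism defined on $N_S(R\cap T)$, we may assume that $Q=R\cap T$ is fully normalized. The normalizer of $R$ in $C_T(Q)$ centralizes $Q$ and $R/Q$, so it induces elements of $O_p(\Aut_\F(R))$, and hence lies in $R$. As $R$ normalizes $C_T(Q)$, it follows that $C_T(Q)\leq R\cap T=Q$. If $R$ was fully normalized at the start then it still is, so Alperin's fusion theorem gives the second statement.
\end{proof}

The next lemma is in the spirit of Goldschmidt's theorem on centralizers of strongly closed $2$-subgroups \cite{goldschmidt}.

\begin{lem}\label{lem:hyp}
If $Q$ is fully normalized and $T$-centric, then $\hyp(C_\F(Q))=\hyp(C_\F(T))$. The subsystem $O^p(C_\F(T))$ is weakly normal in $\F$.
\end{lem}
\begin{proof}
Write $R=\hyp(C_\F(T))$. Clearly $R\leq\hyp(C_\F(Q))$, and we prove equality by induction on $|T:Q|$. Let $Q<T$, put $Q_1=N_T(Q)$ and $K=\Aut_T(Q)$, and consider the saturated subsystem $\mathcal D=N_\F^K(Q)$ on $Q_1C_S(Q)$. It acts on $Q$, and on $Q_1/Z(Q)\cong K$, as $Q_1$ does. Thus the terms of a central series of $Q_1$ through $Z(Q)$ are strongly $\mathcal D$-closed, and $Q_1$ is normal in $\mathcal D$. A $p'$-element of $\Aut_{\mathcal D}(Q_1)$ centralizes $Q$, and so is trivial.

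Consequently, a $p'$-automorphism $\alpha$ of a subgroup $U$ in $C_\F(Q)$ extends to an automorphism of $UQ_1$ that centralizes $Q_1$. Then $[U,\alpha]=[U,\alpha,\alpha]$ centralizes $Q_1$. Choose $\psi\in\Hom_\F(N_S(Q_1),S)$ with $Q_1\psi$ fully normalized. We have shown that $\psi$ maps $\hyp(C_\F(Q))$ into $\hyp(C_\F(Q_1\psi))=R$, which proves the first statement.

It follows that $R$ is strongly closed in each such $N_\F(Q)$, and so in $\F$ by Lemma \ref{lem:cr}. An $\F$-isomorphism from a subgroup of $R$ to a fully centralized subgroup extends to $T$. Hence all $\F$-morphisms between subgroups of $R$ lie in $N_\F(T)$, and $O^p(C_\F(T))$ is weakly normal in $N_\F(T)$.
\end{proof}

The last lemma in this section adapts the construction of Puig's characteristic subgroup (see \cite[Appendix B]{bg}), with subgroups of class at most $2$ in place of abelian subgroups.

\begin{lem}\label{lem:puig}
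Let $p\geq5$. Every finite $p$-group $P$ has a characteristic subgroup $\Lambda(P)$, containing its centralizer in $P$, with the following property. If $G$ is a finite group of characteristic $p$ with Sylow $p$-subgroup $P$, and $\Lambda(P)$ is not normal in $G$, then some element of $P\setminus O_p(G)$ centralizes $O_{p'}(G/O_p(G))$.
\end{lem}
\begin{proof}
For $A\leq P$, let $A^\sharp$ be generated by the subgroups of $P$ of class at most $2$ that are normalized by $A$. The map $A\mapsto A^{\sharp\sharp}$ preserves inclusions, so it has a largest fixed point $\Lambda(P)$. This is characteristic. It contains all normal abelian subgroups of $P$, so it contains its centralizer.

Let $Q=O_p(G)$, and let $C$ be a critical subgroup of $Q$. Every $A^\sharp$ contains $C$, whether it is computed in $P$ or in $Q$. If all subgroups of $P$ of class at most $2$ normalized by $C$ lie in $Q$, then the maps for $P$ and $Q$ have the same fixed points, and $\Lambda(P)=\Lambda(Q)\normal G$. Otherwise there is $x\in P\setminus Q$ with $[C,x,x,x]=1$. The group $G/Q$ acts faithfully on the sum of the chief factors of $G$ within $C$, and $(x-1)^3=0$ on this module. So $xQ$ has order $p$, and the Hall--Higman theorem, applied to $O_{p'}(G/Q)\gen{xQ}$, completes the proof.
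\end{proof}

\section{Extending a Homomorphism}\label{sec:extend}

From now until the end of Section \ref{sec:proof}, let $p\geq5$ and let $(\F,T)$ be a counterexample to Theorem \ref{thm:main}. We choose $|T|$ minimal, and then $\F$ with as few morphisms as possible. Clearly $T\neq1$.

\begin{lem}
Every $T$-centric subgroup is quasicentric.
\end{lem}
\begin{proof}
Suppose first that $\F$ has a proper normal subsystem $\E$ on a subgroup $S_0\geq T$. Theorem \ref{thm:main} holds for $\E$. Let $T^+$ be the intersection of the $\Aut_\F(S_0)$-conjugates of the subgroup that it provides. By Theorem \ref{thm:basic}, $T^+$ is based in $\E$, and the smallest weakly normal subsystem of $\E$ on $T^+$ is weakly normal in $\F$. So $T^+$ is based in $\F$. The terms of the upper central series of $T^+/T$ are strongly $\E/T$-closed and $\Aut_\F(S_0)$-invariant, so they are strongly $\F/T$-closed. Thus $T^+/T\leq O_p(\F/T)$, a contradiction.

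Now let $R=\hyp(C_\F(T))$. By Lemma \ref{lem:hyp} and Theorem \ref{thm:basic}(i), there is a normal subsystem $\mathcal C$ of $\F$ on $R$ with $\mathcal C\leq C_\F(T)$. The first paragraph shows that $C_\F(\mathcal C)=\F$, so $R\leq Z(\F)$. Hence $[U,\alpha]=[U,\alpha,\alpha]=1$ for every $p'$-automorphism $\alpha$ of a subgroup $U$ in $C_\F(T)$. So $R=1$, and Lemma \ref{lem:hyp} gives the result.
\end{proof}

Let $\Delta$ be the set of subgroups of $S$ whose intersection with $T$ is $T$-centric. By Lemma \ref{lem:cr} and Theorem \ref{thm:loc}, there is a linking locality $(\LL,\Delta,S)$ over $\F$, and centralizers of objects are $p$-groups.

Put $M=N_\LL(T)$, so that $M/T$ has fusion system $\F/T$. Let $M_0/T$ be the largest normal Goldschmidt subgroup of $M/T$. We shall prove that the natural map $M\to M/M_0$ extends to a homomorphism of partial groups $\LL\to M/M_0$. Its kernel meets $S$ in $T^+=M_0\cap S$, so Theorem \ref{thm:loc}(i) and Lemma \ref{lem:gold} will then contradict the choice of $\F$.

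\begin{defn}
Let $n\leq|T|$ be a power of $p$, and let $\LL_n=\{g\in\LL:|S_g\cap T|\geq n\}$. An \emph{$n$-homomorphism} is a map $\theta:\LL_n\to M/M_0$ that extends the natural map on $M$ and satisfies $(fg)\theta=(f\theta)(g\theta)$ whenever $fg$ is defined and $|S_{(f,g)}\cap T|\geq n$.
\end{defn}

As $\LL_{|T|}=M$, there is a $|T|$-homomorphism, and our aim is to find a $1$-homomorphism. Fix an $n$-homomorphism $\theta$.

Let $\GG$ be the set of subgroups $G$ of $\LL$ such that $G$ has a normal $T$-centric subgroup and $G\cap S$ is a Sylow $p$-subgroup of $G$. These groups have characteristic $p$. If $G\in\GG$ then $P=G\cap T$ is strongly closed in $G$, and $G=KN_G(P)$ for $K=\gen{P^G}$.

\begin{defn}
Let $G\in\GG$, with $|P|\geq n$. We call $G$ \emph{good} if $\theta$ is trivial on $N_K(P)$, and \emph{bad} otherwise.
\end{defn}

Equivalently, $G$ is good if the restriction of $\theta$ to $N_G(P)$ extends to a homomorphism $\theta_G$ on $G$. This extension is trivial on $K$, so it is unique. If $f\in\LL$ is defined on $G\cap S$ then $G^f\in\GG$, and $G^f$ is good if and only if $G$ is. In that case $\theta_G$ and $\theta_{G^f}$ correspond under conjugation by $f$ and $f\theta$.

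Put $Y=\Omega_1(Z(T))$, a subgroup of every object of $\LL$. The centralizer $C_\LL(Y)$ is a locality, whose objects are the members of $\Delta$ inside $C_S(Y)$. An overgroup of $Y$ that is fully centralized in $C_\F(Y)$ is fully centralized in $\F$. So Lemma \ref{lem:cr}, applied to $C_\F(Y)$, shows that $C_\LL(Y)$ is a linking locality over $C_\F(Y)$.

\begin{lem}\label{lem:agree}
Let $\MM$ be either $C_\LL(Y)$ or a member of $\GG$, and suppose that $P=\MM\cap T$ has order at least $n$. Let $\eta:\MM\to M/M_0$ be a homomorphism that agrees with $\theta$ on $N_\MM(P)$. If $g\in\MM$ conjugates a $T$-centric subgroup $R\leq P$ of order at least $n$ into $P$, then $g\eta=g\theta$.
\end{lem}
\begin{proof}
We use induction on $|P:R|$, and may assume that $R<P$. Choose $a,b\in\MM$ that conjugate $N_P(R)$ and $N_P(R^g)$ respectively into $P$, such that $R^a=R^{gb}=R_1$ and $N_\MM(R_1)\in\GG$. By induction $\eta$ and $\theta$ agree on $a$ and $b$. Both are homomorphisms on $N_\MM(R_1)$, both are trivial on $N_P(R_1)$, and by induction they agree on its normalizer. By the Frattini argument they agree on $N_\MM(R_1)$, and so on $a^{-1}gb$.
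\end{proof}

\begin{lem}\label{lem:good}
Let $G\in\GG$ with $|G\cap T|\geq n$.
\begin{enumerate}
\item If $G$ lies in a good member $H$ of $\GG$, then $G$ is good and $\theta_G$ is the restriction of $\theta_H$.
\item If $G\geq M$, then $G$ is good.
\item If $G$ centralizes $Y$, then $G$ is good.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from Lemma \ref{lem:agree}. In (ii), let $K=\gen{T^G}$. The group $N_K(T)/T$ is normal in $M/T$ and has abelian Sylow $p$-subgroups by Theorem \ref{thm:ff}. So $N_K(T)\leq M_0$.

For (iii), note that Theorem \ref{thm:main} holds for $(C_\F(Y)/Y,T/Y)$. By Theorem \ref{thm:loc}, $C_\LL(Y)$ therefore has a partial normal subgroup $\NN\geq T$ with $(\NN\cap S)/T\leq O_p(C_\F(Y)/T)$. Then $(\NN\cap M)/T$ is a subnormal Goldschmidt subgroup of $M/T$, so $\NN\cap M\leq M_0$. By Theorem \ref{thm:loc}(iii), the natural map $C_M(Y)\to M/M_0$ extends to $C_\LL(Y)$. By Lemma \ref{lem:agree} this extension agrees with $\theta$ on $N_G(G\cap T)$.
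\end{proof}

\begin{lem}\label{lem:descent}
If $n>1$ and every $G\in\GG$ with $|G\cap T|\geq n$ is good, then $\theta$ extends to an $(n/p)$-homomorphism.
\end{lem}
\begin{proof}
In each class of $T$-centric subgroups of order $n/p$ choose a fully normalized member $Q$. The group $G=N_\LL(Q)$ is good. If $g\in G\cap\LL_n$ then $g\theta_G=g\theta$, by Lemma \ref{lem:agree} with $R=N_{S_g\cap T}(Q)$.

For each conjugate $R$ of $Q$ choose $a_R\in\LL$, defined on $N_S(R)$, that conjugates $R$ to $Q$. Note that $a_R\in\LL_n$. For $g$ defined on $R$, put
\[ \theta(g,R)=(a_R\theta)\,\bigl((a_R^{-1}ga_{R^g})\theta_G\bigr)\,(a_{R^g}\theta)^{-1}. \]
Clearly $\theta(fg,R)=\theta(f,R)\theta(g,R^f)$. If $g\in\LL_n$, then $a_R$, $g$ and $ga_{R^g}$ are all defined on $N_{S_g\cap T}(R)>R$, and so $\theta(g,R)=g\theta$. The required extension is therefore given by $g\theta=\theta(g,S_g\cap T)$ for $g\in\LL_{n/p}\setminus\LL_n$.
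\end{proof}

Starting from $n=|T|$, we apply Lemma \ref{lem:descent} for as long as possible. Since there is no $1$-homomorphism, we arrive at an $n$-homomorphism $\theta$ such that
\begin{quote}
every $G\in\GG$ with $|G\cap T|>n$ is good, but some $G\in\GG$ with $|G\cap T|=n$ is bad.
\end{quote}
We keep this $n$ and $\theta$. A bad group of least order is called \emph{minimal bad}.

\section{Minimal Bad Subgroups}\label{sec:bad}

\begin{prop}\label{prop:bad}
Let $G$ be minimal bad, and put $P=G\cap T$ and $Q=O_p(G)$.
\begin{enumerate}
\item $P$ is a Sylow $p$-subgroup of $G$, and $G=XP$ with $X=X_1\times\dots\times X_k$. The factors are permuted transitively by $P$, and $X_j=V_j\rtimes\SL_2(q)$, where $V_j=[Q,X_j]\leq Z(Q)$ is the natural module.
\item $X\normal N_\LL(Q)$.
\item $C_T((V_1\cdots V_k)\phi)=Q\phi$ for all $\phi\in\Hom_\F(P,S)$.
\item If $h\in N_{X_1}(P\cap X_1)$ has order $q-1$, then $H=\gen{P,h}$ is good and $h\theta_H\neq1$.
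\end{enumerate}
\end{prop}
\begin{proof}
A subgroup of $G$ containing $P$ is $N_G(P)$-conjugate to a member of $\GG$, so we may speak of its being good. All proper ones are good, and hence $G=\gen{P^G}$.

\step{1}{If $R$ is a normal $T$-centric subgroup of $G$, then $|N_T(R')|\leq n$ for all $\F$-conjugates $R'$ of $R$, and $R$ is not normal in $M$.} We may conjugate $G$ so that $R$ is fully normalized. Then $N_\LL(R)$ is bad by Lemma \ref{lem:good}(i). The claim follows from the choice of $n$ and Lemma \ref{lem:good}(ii).

\step{2}{If $N\normal G$, then $P\cap N\normal G$ or $G=NP$.} Put $P_0=P\cap N$ and $K_0=\gen{P_0^N}$. By the Frattini argument, $K_0\normal G$, $G=K_0N_G(P_0)$ and $K_0=\gen{P_0^{K_0}}$. If the claim fails then $K_0P$ and $N_G(P_0)$ are both good. Let $K_1$ be the normal closure of $P$ in $N_G(P_0)$, so that $G=K_0K_1$.

Take $g=k_0k_1\in N_G(P)$, with $k_i\in K_i$. Then $P^{k_0}=P^{k_1^{-1}}$ lies in $K_0P\cap K_1=(K_0\cap K_1)P$. As $P$ is weakly closed, $P^{k_0}$ is conjugate to $P$ under $K_0\cap K_1$. So we may choose $k_0$ and $k_1$ to normalize $P$. Then $k_0\theta=k_1\theta=1$, and $G$ is good, a contradiction.

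\medskip

Let $Y_G=\gen{Y^G}$, which is an elementary abelian subgroup of $P$. Let $D$ be the kernel of $G$ on the direct sum $\tilde Y$ of the composition factors of $Y_G$. If $G=DP$ then $G/C_G(Y_G)$ is a $p$-group, in which the image of $P$ is normal. Then $G=C_G(Y_G)P$ centralizes $Y$, contrary to Lemma \ref{lem:good}(iii). Hence $P\cap D\normal G$.

For now we write $Q=P\cap D$; Step 4 shows that this is $O_p(G)$. A subgroup of $P$ that is normal in $G$ centralizes $Y$, and so $Y_G$. Thus $Q=C_P(Y_G)$ is the largest such subgroup, and it is $T$-centric.

\step{3}{If $U\normal P$ and $C_P(U)\leq Q$, then $C_T(U\phi)=C_P(U)\phi$ for all $\phi\in\Hom_\F(P,S)$. No characteristic subgroup $U$ of $P$ with $C_P(U)\leq U$ is normal in $G$.} By Step 1, $N_T(Q\phi)=P\phi$. So the normalizer of $Q\phi$ in $C_T(U\phi)$ is $C_P(U)\phi\leq Q\phi$. As $Q\phi$ normalizes $C_T(U\phi)$, the first statement follows.

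A counterexample $U$ to the second statement lies in $Q$, and is $T$-centric by the first. It is normalized by $N_T(P)>P$ if $P<T$, and by $M$ if $P=T$. Both contradict Step 1.

\step{4}{$P$ is a Sylow $p$-subgroup of $G$. If $X$ is the last term of the derived series of $G$, then $G=XP$, and $XQ/Q$ is a central product of quasisimple groups of Lie type in characteristic $p$, not of type $\PSU_3$, permuted transitively by $P$.} Let $J(P)$ be generated by the elementary abelian subgroups of $P$ of largest order. If $J(P)\leq Q$, then $Y_G\leq J(Q)=J(P)$, and so $J(P)C_P(J(P))=J(Q)C_Q(J(Q))$ is normal in $G$. This contradicts Step 3.

So one of these elementary abelian subgroups, say $A$, is not in $Q$. As $|(A\cap Q)Y_G|\leq|A|$, the image of $A$ in $G/D$ is a non-trivial offender on $\tilde Y$. The best offenders therefore generate a normal subgroup $J\neq1$ of $G/D$, described by Theorem \ref{thm:ms}(i).

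Suppose that $P$ is not a Sylow $p$-subgroup. Let $O$ and $L=N/O$ be as in Theorem \ref{thm:ff}. By Step 2, $P\cap O\leq Q$ and $G=NP$. So $OD/D$ is a $p'$-group and $J\leq ND/D$. Then the non-abelian composition factors of $J$ are among the $L_i$, which is impossible. Hence $P$ is a Sylow $p$-subgroup, $Q=O_p(G)$, and $D/Q$ is a $p'$-group.

By Step 3 and Lemma \ref{lem:puig}, $C_P(D/Q)>Q$. So $G=C_G(D/Q)P$ by Step 2. Step 2, applied to the preimage of the normal closure of one component of $J$, shows that $G/D=J(PD/D)$ and that $P$ is transitive on the components. Hence $XQ/Q$ is a perfect central extension of $J$, and $G=XP$ by Step 2 again.

\step{5}{The components of $G/Q$ have type $\PSL_2(q)$, and $H=N_G(P\cap XQ)$ is the only maximal subgroup of $G$ containing $P$.} Since $p\geq5$, a $p$-element normalizing a component fixes the nodes of its diagram. Suppose that the components have Lie rank at least $2$. Then each orbit of $P$ on the nodes gives a proper subgroup $G_j\geq H$ of $G$, namely the product of $P$ and the corresponding parabolic subgroup of $XQ$.

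The Cartan subgroup of $XQ/Q$ is generated by its intersections with the fundamental rank one subgroups. Hence $H$ is generated by the subgroups $H\cap\gen{P^{G_j}}$. Each $G_j$ is good, so $\theta_H$ is trivial. As $N_G(P)\leq H$, this makes $G$ good, a contradiction.

So the rank is $1$. The last statement holds because any two Sylow $p$-subgroups of $\SL_2(q)$ generate it, and $P$ is transitive on the components.

\step{6}{Parts (i), (iii) and (iv) hold.} Let $U$ be the largest characteristic subgroup of $P$ that is normal in $G$. If $C_P(U)\normal G$ then $UC_P(U)$ contradicts Step 3. So $G=C_G(U)P$, and $X$ centralizes $U$. It follows that $G/U$ has characteristic $p$. No non-trivial characteristic subgroup of $P/U$ is normal in $G/U$, so Theorem \ref{thm:bhs} applies to $G/U$, by Step 5.

Let $X_1$ be the last term of the derived series of the preimage of the subnormal subgroup so obtained. It is a perfect central extension of that subgroup by a $p$-group. Its distinct conjugates $X_1,\dots,X_k$ commute by the three subgroups lemma, they are normalized by $Q$, and they generate $X$.

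Now $V_1=[Y_G,X_1]=[V_1,X_1]$ is a non-trivial abelian normal subgroup of $X_1$. Hence $O_p(X_1)=V_1Z(X_1)$ is abelian. The action of the central involution of $\SL_2(q)$ on it shows that $V_1$ is the natural module. As $\SL_2(q)$ has no non-trivial perfect central extension by a $p$-group, $X_1/V_1\cong\SL_2(q)$, and the centralizer of an involution is a complement. This proves (i).

We have $C_P(V_1\cdots V_k)=Q$ by Step 2, so (iii) follows from Step 3. Finally, the subgroup $H$ of Step 5 equals $\gen{P,h}$. It is good and contains $N_G(P)$, so $\theta_H$ is non-trivial, which gives (iv).

\step{7}{Part (ii) holds.} We may assume that $Q$ is fully normalized, so that $N=N_\LL(Q)$ lies in $\GG$ and $N\cap T=P$. The group $\Gamma=\gen{X^N}$ centralizes $Q/\Omega_1(Z(Q))$. So $\bar\Gamma=\Gamma/O_p(\Gamma)$ acts faithfully on the sum of the composition factors of $\Omega_1(Z(Q))$. It is generated by the images of the conjugates of $P\cap X_1$, and these are best offenders.

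By Theorems \ref{thm:ms}(i) and \ref{thm:ff}, $\bar\Gamma$ is a central product of groups of Lie type in characteristic $p$, and $P\cap\Gamma$ maps onto a Sylow $p$-subgroup of it. The image of $G\cap\Gamma$ contains this Sylow subgroup and has no non-trivial normal $p$-subgroup. So it lies in no proper parabolic subgroup, and equals $\bar\Gamma$. Thus $\Gamma=XO_p(\Gamma)$. Finally $[O_p(\Gamma),P]\leq O_p(\Gamma)\cap T\leq Q$. So $O_p(\Gamma)$ normalizes $XQ$, and hence $X$. As $\Gamma$ is perfect, $\Gamma=X$.
\end{proof}

For a minimal bad group $G$ we keep the notation of Proposition \ref{prop:bad}, and write
\[ V=V_1,\qquad E=P\cap X_1,\qquad Z=[V,E],\qquad q=p^d. \]
The element $h$ acts on $Z$, $V/Z$ and $E/V$ as multiplication by $\lambda$, $\lambda^{-1}$ and $\lambda^2$ respectively, where $\lambda$ generates $\mathbb F_q^\times$. All three actions are irreducible over $\mathbb F_p$.

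\section{Conjugates of the Natural Module}\label{sec:natural}

Let $\WW$ be the set of $\F$-conjugates of $V$.

\begin{prop}\label{prop:natural}
Let $W\in\WW$ and $W\leq R\leq C_S(W)$.
\begin{enumerate}
\item $\Aut_\F(W)$ has a normal subgroup $\Sigma_W\cong\SL_2(q)$, acting naturally. In particular $\Aut_\F(W)\leq\GammaL_2(q)$.
\item Each element of $\Sigma_W$ extends uniquely to an $\F$-automorphism of $R$ that centralizes $R/W$.
\item The resulting subgroup of $\Aut_\F(R)$, also denoted by $\Sigma_W$, is subnormal.
\end{enumerate}
\end{prop}
\begin{proof}
Conjugate $Q$ and $X$ by an element defined on $N_S(V)$, so that $V$ becomes fully normalized. We still have $X\normal N_\LL(Q)$, and it suffices to treat $W=V$.

Choose $Q^*$ maximal subject to $Q\leq Q^*\leq C_S(V)$, $X_1\leq N_\LL(Q^*)$ and $[Q^*,X_1]=V$. Let $N$ be the normalizer of $V$ in $N_\LL(Q^*)$, and let $N_0=C_N(Q^*/V)$. Then $N_0$ normalizes $Q$ and $V$, and hence $X_1$. As $C_{N_0}(V)$ is a $p$-group, $N_0/X_1$ is soluble. So $X_1$ is characteristic in $N_0$, and normal in $N$. Therefore $[C_N(V),X_1]\leq C_{X_1}(V)=V$, and maximality forces $Q^*=C_S(V)$. By the extension axiom $N$ maps onto $\Aut_\F(V)$. This proves (i), and the existence in (ii). It also shows that $C_S(V)=V\times C$, where $C$ centralizes $X_1$.

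For the rest of the proof we may assume that $R$ is fully normalized in $N_\F(V)$. It is then fully centralized in $\F$. The $\F$-automorphisms of $R$ that centralize $V$ and $R/V$ form a normal $p$-subgroup of $\Aut_{N_\F(V)}(R)$. So they are induced by elements of $V\times C$, and hence are trivial. This completes (ii). It follows that $\Sigma=\Sigma_V$ is normal in the stabilizer of $V$ in $\Aut_\F(R)$.

We prove (iii) by induction on $|C_S(V):R|$. Let $\Gamma$ be the normal closure of $\Sigma$ in $\Aut_\F(R)$. It centralizes $R/A$, where $A=\Omega_1(Z(R))\cap T$.

If $R=C_S(V)$ then $A\leq Q\leq R$, so $\Gamma$ acts on $Q$. The image of $\Sigma$ in $\Aut_\F(Q)$ is subnormal. The kernel of the action centralizes $V$, so it normalizes $\Sigma$. Thus $\Sigma$ is subnormal in $\Gamma$.

Now let $R<C_S(V)$, and put $R_1=N_{C_S(V)}(R)$. The group $K=\Aut_{R_1}(R)$ commutes with $\Sigma$. We claim that $\Sigma$ centralizes every $p$-subgroup $U$ of $\Aut_\F(R)$ normalized by $\Sigma K$. Every element of $C_U(K)$ extends to an automorphism of $R_1$, by the extension axiom. By induction $\Sigma$ is subnormal in $\Aut_\F(R_1)$, so it is subnormal in $C_U(K)\Sigma$. Hence it centralizes $C_U(K)$, and the claim follows from the $A\times B$ lemma.

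In particular $O_p(\Gamma)\leq Z(\Gamma)$. Each conjugate of $\Sigma$ acts non-trivially on exactly one factor of a fixed $\Gamma$-composition series of $A$. Let $\tilde A$ be the factor for $\Sigma$, and let $\Gamma_1$ be generated by the conjugates that act non-trivially on $\tilde A$. Their Sylow $p$-subgroups are strong dual offenders on $\tilde A$. By Theorem \ref{thm:ms}(ii), $\Gamma_1$ is a component of $\Aut_\F(R)$ that acts on $\tilde A$ as a special linear or symplectic group on its natural module.

The group $K$ normalizes $\Gamma_1$, and acts on $[A,\Gamma_1]/C_{[A,\Gamma_1]}(\Gamma_1)\cong\tilde A$. If $C_{\tilde A}(\Sigma)\neq0$, then $\Sigma K$ fixes a non-zero vector $v$. But $C_{\Gamma_1}(v)$ has characteristic $p$, so $U=O_p(C_{\Gamma_1}(v))$ contradicts the claim. Hence the involution $t$ of $\Sigma$ acts as $-1$ on $\tilde A$, and is central in $\Gamma_1$. So $\Gamma_1$ normalizes $[A,t]=V$, and therefore normalizes $\Sigma$.
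\end{proof}

\begin{cor}\label{cor:commute}
If distinct members $W$ and $W'$ of $\WW$ commute, then $\Sigma_W$ centralizes $W'$. Distinct, pairwise commuting members of $\WW$ generate their direct product.
\end{cor}
\begin{proof}
The groups $\Sigma_W$ and $\Sigma_{W'}$ are distinct components of $\Aut_\F(WW')$, so they commute. Thus the perfect group $\Sigma_W$ acts on $W'$ by scalars, and hence trivially. The second statement follows, as $C_W(\Sigma_W)=1$.
\end{proof}

This restricts the way in which a member of $\WW$ can act on an abelian group.

\begin{lem}\label{lem:module}
Let $W\in\WW$ normalize an elementary abelian subgroup $I$ of $S$.
\begin{enumerate}
\item Every element of $W$ has at most $d$ non-trivial Jordan blocks on $I$.
\item If $|I|\leq q$ then $[I,W]=1$, and if $|I|\leq q^2$ then $[I,W,W]=1$.
\end{enumerate}
\end{lem}
\begin{proof}
Assume that $[I,W]\neq1$. Put $I_0=1$ and $I_{j+1}/I_j=C_{I/I_j}(W)$. For $a\in I_2$, the groups $W$, $W^a$ and $W^{a^2}$ lie in the abelian group $WW^a$, so $W^a=W$ by Corollary \ref{cor:commute}. Thus $I_2$ acts on $W$, non-trivially and quadratically. An element of order $p$ in $\GammaL_2(q)\setminus\GL_2(q)$ has all its Jordan blocks of size $p$. So $I_2/I_1$ embeds in a Sylow $p$-subgroup of $\Sigma_W$. Hence $|I_2/I_1|\leq q$, and $W_0=[W,I_2]\leq I_1$ has order $q$.

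Let $x\in W\setminus W_0$. The subgroup $C_I(x)$ is $W$-invariant and meets $I_2$ in $I_1$, so $C_I(x)=I_1$. As $W$ is abelian, induction gives $\ker(x-1)^j=I_j$ for all $j$. This proves (i). If $a\in I_3\setminus I_2$, then $x\mapsto[a,x]I_1$ embeds $W/W_0$ in $I_2/I_1$. Together with $|I_1|\geq q$, this gives (ii).
\end{proof}

\section{The Normal Closure of a Torus}\label{sec:torus}

In this section $H$ is any member of $\GG$ that contains $P$ and $h$, and such that $V\leq O=O_p(H)$.

\begin{lem}\label{lem:torus}
Suppose that $h\notin\gen{E^H}$. Then $E\gen h\normal N_H(V)$, and $C_H(V)=V\times C^*$, where $C^*$ centralizes $E\gen h$. Every member of $\WW\setminus\{V\}$ in $C_H(V)$ lies in $C^*$.
\end{lem}
\begin{proof}
Let $R$ be an $h$-invariant $p$-subgroup with $Q\leq R\leq C_H(V)$. Conjugating $R$ into $S$ within $H$, we may compare $h$ with the element $\sigma$ of $\Sigma_V\leq\Aut_\F(R)$ that acts as $h$ on $V$. They commute, and agree on the quasicentric subgroup $Q$. So $h$ acts as $\sigma$ on $R$. In particular $[R,h]=V$.

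Taking $R=C_O(V)Q$, we see that $h$ centralizes $C_O(V)/V$. By the $A\times B$ lemma, the elements of $C_H(V)$ that centralize $C_O(V)/V$ form a $p$-group. So $U=[C_H(V),h]$ is a $p$-group, and $U=[U,h]$. Taking $R=UQ$ gives $U=V$. Hence $C_H(V)=V\times C^*$ with $C^*=C_H(V\gen h)$. The last statement of the lemma now follows from Corollary \ref{cor:commute}, on taking $R=C_{H\cap S}(V)$.

Let $H_0$ consist of the elements of $N_H(V)$ that induce elements of $\Sigma_V$ on $V$ and centralize $C_H(V)/V$. This is a normal subgroup of $N_H(V)$ containing $h$, and so $E=[E,h]$. Moreover $C_{H_0}(V)=V\times Z(C^*)$ is a $p$-group. If $H_0$ induced all of $\Sigma_V$, then $H_0/\gen{E^{H_0}}$ would be a $p$-group, contrary to hypothesis. So $H_0=E\gen hZ(C^*)$, and $E\gen h=O^p(H_0)\normal N_H(V)$. Finally, if $t$ is the involution in $\gen h$, then $E=VC_E(t)$ and $[C^*,C_E(t)]\leq C_V(t)=1$.
\end{proof}

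Thus $N_H(V)$ acts semilinearly on $V$ and stabilizes $Z$. If $g\in N_H(V)$ acts linearly, for instance if it centralizes $Z$ or $V/Z$, then $[g,h]\in E$. The rest of this section proves the following result.

\begin{prop}\label{prop:torus}
Suppose that $h\notin\gen{E^H}$, and let $R=\gen{V^H}$.
\begin{enumerate}
\item $\gen{h^H}R/R$ is a Goldschmidt group.
\item If $W\in\WW$ and $W\leq H$, then $[W,h]\leq O$.
\end{enumerate}
\end{prop}

Let $\VV$ be the set of $H$-conjugates of $V$. Any object defined below for $V$ has a counterpart for $V'\in\VV$, which we mark with a prime. Derived subgroups are written as commutators. We first note that
\begin{equation}\label{eq:weak}
\text{if $g\in O$ and $V^g$ commutes with $V$, then $V^g=V$.}
\end{equation}
Otherwise $h$ centralizes $V^g$. But $V^g$ has the same non-trivial image as $V=[V,h]$ in $\gen{V^O}/[V,O]$.

Until the end of Lemma \ref{lem:cases}, assume that $R$ is non-abelian. If $y\in N_R(V)$ then $[y,h]$ is a $p$-element, so $y$ acts linearly on $V$. Hence $N_R(V)\leq E\times C^*$. By (\ref{eq:weak}), $Z_2(R)$ normalizes $V$. It does not centralize $V$, since it would then centralize $R$. As $Z_2(R)$ is $h$-invariant, $E_0=E\cap Z_2(R)$ satisfies $E=VE_0$. Therefore $E\leq R$ and $Z=[V,E_0]\leq Z(R)$.

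Put $C=R\cap C^*$ and $R_0=C_R(E_0)$, and note that $[R,R]\leq R_0$. Define
\[ N_0=C_R(V)=V\times C,\qquad N_{i+1}=N_R(N_i), \]
and let $m$ be least with $N_m=R$. By (\ref{eq:weak}), $N_1=N_R(V)=E\times C$. Let
\[ \YY=N_0\setminus R_0=(V\times C)\setminus(Z\times C). \]
If $y\in\YY$ then $V\leq C_{N_1}(y)\leq N_0$. By (\ref{eq:weak}), $C_{N_1}(y)$ is self-normalizing in $C_R(y)$. So
\begin{equation}\label{eq:ti}
C_R(y)\leq N_0\quad\text{for all }y\in\YY.
\end{equation}
It follows that $\YY\cap\YY^g=\emptyset$ for $g\in R\setminus N_1$.

Put $\Pi_0=C$, and for $1\leq i\leq m$ put
\[ \Pi_i=N_{i-1}\cap R_0,\qquad A_i=N_i/\Pi_i,\qquad L_{i-1}=\Pi_i/\Pi_{i-1}. \]
So $L_0\cong Z$. We write $\bar V\cong V/Z$ for the image of $V$ in any $A_i$.

\begin{lem}\label{lem:tower}
Let $1\leq i\leq m$.
\begin{enumerate}
\item $|N_i:N_{i-1}|=q$.
\item $N_{i-1}=V\Pi_i$, and $N_{i-1}\setminus\Pi_i$ is the union of the $N_i$-conjugates of $\YY$.
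\item If $i<m$, then $\Pi_i\normal N_{i+1}$, and $A_i=\bar V\times L_i$ is elementary abelian of order $q^2$. The group $N_{i+1}$ centralizes $L_i$ and $A_i/L_i$. For $g\in N_{i+1}\setminus N_i$, the map $x\mapsto[x,g]$ is an isomorphism $\bar V\to L_i$.
\item For $x\in V\setminus Z$ and $g\in R$, we have $[x,g]\in\gamma_3(R)$ if and only if $g\in N_{m-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) holds for $i=1$. Assume it for all indices up to $i$. The $N_i$-conjugates of $\YY$ then cover $q^{i-1}|\YY|=(1-1/q)|N_{i-1}|$ elements. They lie in $(N_{i-1}\cap VR_0)\setminus R_0$, which has at most this size. This proves (ii).

Let $i<m$ and $g\in N_{i+1}\setminus N_i$. By (ii) and disjointness, $N_{i-1}\cap N_{i-1}^g\leq R_0$. This intersection has index at most $q$ in $N_{i-1}$, so it equals both $\Pi_i$ and $\Pi_i^g$. Hence $A_i=\bar V\times\bar V^g=\bar V\times L_i$. In particular $N_i=N_{i-1}V^g=\gen{N_0^{N_{i+1}}}$. The group $\Gamma=N_{i+1}/N_i$ permutes regularly a set of complements to $L_i$ that meet pairwise trivially, so $|\Gamma|\leq q$. It centralizes $A_i/L_i$, as $[R,R]\leq R_0$.

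Suppose that $\Gamma$ does not centralize $L_i$. Then $h$ is reducible on $L_i$, so $d>1$. Let $h_1=h^{(q-1)/\Phi_d(p)}$, where $\Phi_d$ is the cyclotomic polynomial. This element has no non-trivial fixed point on $\bar V$, and it centralizes every irreducible $\mathbb F_p\gen h$-module of order less than $q$. So it centralizes $L_i$, $\Gamma/C_\Gamma(L_i)$ and $C_\Gamma(L_i)$, and therefore $\Gamma$. But then $\Gamma$ normalizes $[A_i,h_1]=\bar V$, a contradiction. This proves (iii).

Suppose that $i+1<m$, and take $g\in N_{i+2}\setminus N_{i+1}$. If $x^g\in N_i$ for some $x\in V\setminus Z$, then (iii) gives $N_0^g\leq C_{N_{i+1}}(x^g)\leq N_i$. Then $N_i^g=N_i$, which is false. So $V^g\cap N_i=Z$, and (i) holds for $i+1$.

It remains to prove (iv), and (i) for $i=m$. If $m=1$ then $V\leq Z_2(R)$, so $R$ has class $2$ and both are clear. Let $m>1$. Part (iii) for $m-1$ shows that $R/N_{m-1}$ is abelian, so $[R,R]\leq\Pi_m$ and $\gamma_3(R)\leq\Pi_{m-1}$. Also $N_{m-1}\leq N_0[R,R]$. These facts and (iii) give (iv).

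Choose $V'\in\VV$ with $V'\not\leq N_{m-1}$. Applying (iv) to both $V$ and $V'$, we find that $[x,x']\notin\gamma_3(R)$ for all $x\in V\setminus Z$ and $x'\in V'\setminus Z'$. So $V'\cap N_{m-1}=Z'$, and $|R:N_{m-1}|=q$.
\end{proof}

Write $\Pi=\Pi_m$ and $A=A_m=R/\Pi$. The proof shows that $\Pi=C[R,R]$. Define
\[ \VV_1=\{V'\in\VV:\Pi'=\Pi\},\qquad D=\gen{\VV_1},\qquad H_1=N_H(\Pi),\qquad B=\gen{h^{H_1}}. \]
The group $H_1$ contains $N_H(V)$ and is transitive on $\VV_1$.

\begin{lem}\label{lem:components}
\begin{enumerate}
\item Every member of $\VV\setminus\VV_1$ lies in $C$, and centralizes $D$.
\item Two members of $\VV_1$ are either $D$-conjugate or have complementary images in $A$, and the second case occurs. The stabilizer of $\bar V$ in $H_1$ is $DN_H(V)$.
\item $E\leq D\leq B\normal\gen{h^H}$, and so $O_p(B)\leq O$.
\item $[C_{H_1}(A),B]\leq D$, and $C_B(A)$ is a $p$-group.
\end{enumerate}
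\end{lem}
\begin{proof}
Let $V'\in\VV$. By Lemma \ref{lem:tower}(iv), $V'\leq N_{m-1}$ if and only if $V\leq N'_{m-1}$.

Suppose that $V'\not\leq N_{m-1}$, so that $R=N'_{m-1}V$. For $c\in C$ and $x'\in V'\setminus Z'$ there is then $x\in V$ with $[c,x']\equiv[x,x']$ modulo $\gamma_3(R)$. The normal subgroup $\Pi_{m-1}$ of $R$ contains $C$ and $\gamma_3(R)$. So $[x,x']\in\Pi_{m-1}$, which forces $x\in Z$, and hence $c\in N'_{m-1}$. Comparing orders gives $\Pi=N_{m-1}\cap N'_{m-1}$, and this equals $\Pi'$ by symmetry. So $V'\in\VV_1$ and $A=\bar V\times\bar V'$.

Suppose that $V'\leq N_{m-1}$. The group $N_{m-1}\cap N'_{m-1}$ lies in neither $R_0$ nor $R_0'$, so it has an element outside both. By Lemma \ref{lem:tower}(ii) and (\ref{eq:ti}), some $R$-conjugate $V''$ of $V'$ commutes with $V$. If $V''=V$ then $V'\in\VV_1$. Otherwise $V''\leq C$, so $h$ centralizes $V''$. By Lemma \ref{lem:tower}(iii) for $V''$ and induction, $h$ centralizes every $N''_{i+1}/N''_i$. Hence the normal subgroup $[R,h]$ of $R$ centralizes $V''$, and so $V'$. As $V\leq[R,h]$ and $V'\leq\Pi$, we get $V'\leq C$.

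This proves (i). So $R=DC_R(D)$, and (ii) follows. Also $E\leq[R,h]\leq D$, and $D\leq B$ because $V=[V,h]$. If $g\in H\setminus H_1$ then $h^g$ centralizes $V$, so $h^g\in H_1$. This gives (iii).

By (ii), $C_{H_1}(A)\leq DN_H(V)$, so the remark after Lemma \ref{lem:torus} gives $[C_{H_1}(A),h]\leq D$. Hence $[C_{H_1}(A),B]\leq D$. Let $\alpha$ be a $p'$-element of $C_B(A)$. As $B$ centralizes $\Pi/[R,R]$, the element $\alpha$ centralizes $R$. By (\ref{eq:weak}) and (i), $O\leq H_1$. Now $\alpha$ centralizes $O/C_O(A)$, $C_O(A)/D$ and $D$. So it centralizes $O$, and $\alpha=1$.
\end{proof}

Let $h_0\in\gen h$ have order $p-1$. It acts on $Z$ as multiplication by a generator $\omega$ of $\mathbb F_p^\times$. We say that an elementary abelian section has \emph{weight} $j$ if $h_0$ acts on it as multiplication by $\omega^j$. In the rest of this section, congruences between integers are modulo the even number $p-1\geq4$. The group $\bar V$ has weight $-1$. By Lemma \ref{lem:tower}(iii), $N_i/N_{i-1}$ and $L_i$ have weight $i+1$.

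Put $U_i=[V,N_i]$, so that $U_0=1$ and $U_1=Z$.

\begin{lem}\label{lem:series}
The groups $U_m$, $U_{m-1}$ and $Z$ are $H_1$-invariant, and $[D,D]\leq U_m$. If $m\not\equiv0$, then $U_m/U_{m-1}$ maps isomorphically onto $L_{m-1}$. If $m\geq2$, then $U_2$ is an $H_1$-invariant elementary abelian group of order $q^2$, and $U_2=E_0$.
\end{lem}
\begin{proof}
The equalities $N_j=N_{j-1}V^g$ above give $N_{i-1}=N_0U_i$, and so $\Pi_i=CU_i$. Let $1\leq i<m$ and $g\in N_{i+1}\setminus N_i$. Since $U_i\leq\Phi(N_i)$, we have $N_i=\gen{N_0,V^g}$. So $U_i$ is the normal closure of $[V,V^g]$ in $N_i$. By symmetry so is $U_i^g$, and hence $U_i\normal N_{i+1}$. It also follows that $U_i\leq[U_{i+1},N_i]$. The same argument, with a member $V'$ of $\VV_1$ complementary to $V$, gives $U_m=U'_m$. Thus $U_m$ is $H_1$-invariant and contains $[D,D]$.

For $1\leq i<m$, the group $I=VU_{i+1}/U_i$ is generated by conjugates of $VU_i/U_i$, which are central in $N_i/U_i$. So $I$ is a module for $\Gamma=N_{i+1}/N_i$, a group of weight $i+2$. Put $I^0=I$ and $I^{j+1}=[I^j,\Gamma]$. Then $I^1=U_{i+1}/U_i$, and $I^j/I^{j+1}$ has weight $j(i+2)-1$.

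The only weights in $\Pi_{i+1}/U_i$ are $i+1$ and $0$. If $I^2\neq1$, then the odd weight $2i+3$ must be congruent to $i+1$, so $i+2\equiv0$. In all cases, therefore, the whole of $I^1$ has weight $i+1$. If $i+1\not\equiv0$, it follows that $I^1$ maps isomorphically onto $L_i$.

Suppose that $i+1\equiv0$. Then $I^2=1$, so $I^1$ is central in $N_{i+1}/U_i$. Suppose also that $i+1<m$, and work modulo $U_i$. The group $U_{i+2}$ is abelian, since $U_{i+2}/U_{i+1}$ has weight $1$ and $I^1$ has weight $0\not\equiv2$. Fix $x\in V\setminus Z$, and take $y\in V$ and $g\in N_{i+2}$. Writing $x^g=xa$ and $y^g=yb$ with $a,b\in U_{i+2}$, we have
\[ 1=[xa,yb]=[x,b][a,y]. \]
As $g$ varies, $a$ runs through all cosets of $N_i$ in $N_{i+1}$, by Lemma \ref{lem:tower}. So $I^1=[x,\Gamma]$ has order at most $q$, and again it maps isomorphically onto $L_i$.

We conclude that $U_j\cap C=1$ and $|U_j|=q^j$ for all $j<m$, and also for $j=m$ if $m\not\equiv0$. In either case $[U_m,R]=U_{m-1}$, so $U_{m-1}$ is $H_1$-invariant.

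Let $U=U_m$ if $m\not\equiv0$. If $m\equiv0$, so that $m\geq4$, let $U=U_{m-1}$. Then $U$ is $H_1$-invariant and $U\cap C=1$, so $U\cap Z(R)=Z$. If $m\geq2$, then $Z<U\cap Z_2(R)\leq U\cap\Pi_2=U_2$. Since $h$ is irreducible on $U_2/Z\cong E/V$, we get $U_2=U\cap Z_2(R)$. This group lies in $[R,R]\cap Z_2(R)$, so it is abelian, and it lies in $[N_1,h]=E$, which has exponent $p$. Finally $V\not\leq Z_2(R)$, so $E_0=U_2$.
\end{proof}

\begin{lem}\label{lem:cases}
\begin{enumerate}
\item If $m\geq2$ and $m\not\equiv-2$, then $H_1=B_0N_H(V)$ for some normal $p$-subgroup $B_0$ of $H_1$ that centralizes $Z$ and satisfies $D\leq B_0\leq B$.
\item If $m=1$ or $m\equiv-2$, then $A$ is a $2$-dimensional $\mathbb F_q$-space, with $\bar V$ as a subspace, on which $H_1$ acts semilinearly and $B$ acts linearly.
\end{enumerate}
\end{lem}
\begin{proof}
In (i), $R/R_0$ embeds in $\Hom(U_2/Z,Z)$, which has weight $-1$. The weights in $A$ are $-1$ and $m+1\not\equiv-1$, so $R_0/\Pi$ is the part of $A$ of weight $m+1$. Thus $h_0$ acts as a scalar on each of the $H_1$-modules $R/R_0$, $R_0/\Pi$ and $Z$. So $B_0=D[H_1,h_0]$ centralizes all three, and is a $p$-group by Lemma \ref{lem:components}(iv). The $H_1$-conjugates of $h_0$ are conjugate under $B_0$, and $\bar V$ is the part of $A$ of weight $-1$. Now Lemma \ref{lem:components}(ii) gives $H_1=B_0N_H(V)$.

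For (ii), consider the commutator pairings $\beta_i:A_i\times A_i\to L_{i-1}$, for $1\leq i\leq m$. Identify $\bar V$ with $\mathbb F_q$. We claim that $N_i/N_{i-1}$ and $L_{i-1}$ can be identified with $\mathbb F_q$ so that the induced pairing $\bar V\times N_i/N_{i-1}\to L_{i-1}$ is multiplication. This is clear for $i=1$. Assume it for some $i<m$, and identify $L_i$ with $N_i/N_{i-1}$. For $g\in N_{i+1}$ let $\phi:\bar V\to L_i$ be the map $x\mapsto[x,g]$. As $V^g$ is abelian, we have, in additive notation,
\[ x(y\phi)-y(x\phi)+\beta_i(x\phi,y\phi)=0\qquad(x,y\in\bar V). \]
Replacing $g$ by $g^2$ replaces $\phi$ by $2\phi$, so $x(y\phi)=y(x\phi)$. Hence $\phi$ is multiplication by a scalar, which proves the claim for $i+1$.

Now $A=\bar V\times\bar V'$, and $\beta=\beta_m$ vanishes on each factor. So $\beta$ is the determinant form on $\mathbb F_q^2$. Since $m\not\equiv0$, Lemma \ref{lem:series} identifies $\beta$ with the commutator pairing from $D/(D\cap\Pi)$ to $U_m/U_{m-1}$, so it is $H_1$-equivariant. The scalars are exactly the additive maps $\varepsilon$ of $A$ with $\beta(a\varepsilon,b)=\beta(a,b\varepsilon)$ for all $a$ and $b$. Hence $H_1$ acts semilinearly. As $h$ is linear on $\bar V$, it is linear on $A$, and so is $B$.
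\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:torus}]
If $R$ is abelian, put $D=V$, $H_1=N_H(V)$ and $B=E\gen h$. By Lemma \ref{lem:torus}, $h^g$ centralizes $V$ whenever $g\notin H_1$, so $B\normal\gen{h^H}$ in this case too.

If $R$ is abelian, or if Lemma \ref{lem:cases}(i) applies, then $B$ has a normal Sylow $p$-subgroup. Otherwise $B/D$ is a central extension of a subgroup of $\GL_2(q)$, by Lemma \ref{lem:components}(iv). So $BR/R$ is always Goldschmidt, and (i) follows from Lemma \ref{lem:gold}.

For (ii), we first show that $W\leq H_1$. We choose an elementary abelian subgroup $I_1$ of $D$ that is normalized by $W\cap H_1$. If $R$ is abelian, take $I_1=V$. Otherwise $\Omega=\Omega_1(D\cap Z_2(R))$ has exponent $p$ and contains $E_0$, and we take $I_1=(\Omega\cap Z(R))\gen w$ for a suitable $w\in\Omega\setminus Z(R)$. Conjugates of $D$ by elements in distinct cosets of $H_1$ commute, so $I=\gen{I_1^W}$ is elementary abelian.

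Suppose that $x\in W\setminus H_1$. By Corollary \ref{cor:commute}, the $p$ conjugates of $V$ under $\gen x$ generate their direct product. When $R$ is non-abelian, the $p$ conjugates of $w$ are independent modulo $Z(R)$, while those of $Z$ lie in $Z(R)$. In both cases $I$ contains a free $\mathbb F_p\gen x$-module of rank $d+1$, contrary to Lemma \ref{lem:module}(i). So $W\leq H_1$.

If $R$ is abelian, then $W$ acts quadratically on $V$ by Lemma \ref{lem:module}(ii), and hence linearly. So $[W,h]\leq E\leq O$. Now let $R$ be non-abelian. By Lemmas \ref{lem:series} and \ref{lem:module}(ii), $W$ centralizes $Z$. In case (i) of Lemma \ref{lem:cases}, each element of $W$ is then the product of an element of $B_0$ and an element of $N_H(V)$ centralizing $Z$. So $[W,h]\leq B_0\leq O$.

This leaves case (ii) of Lemma \ref{lem:cases}. We claim that $W$ acts linearly on $A$. For $m=1$ this holds because $W$ centralizes $Z$, the target of $\beta$. For $m\geq2$, the group $W$ acts quadratically on $U_2$, and so on $R/R_0\leq\Hom(U_2/Z,Z)$. This is a quotient of $A$ of dimension at least $d$ over $\mathbb F_p$. A non-linear element of order $p$ has $2d/p$ Jordan blocks on $A$, so it can act quadratically only on quotients of dimension at most $4d/p<d$. This proves the claim.

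Let $N=\gen{W^{H_1}}$. If $N$ acts on $A$ as a $p$-group, then $N\cap B$ is a normal $p$-subgroup of $B$, and $[W,h]\leq N\cap B\leq O$. Otherwise $N$ acts as $\SL_2(q_0)$, by Dickson's theorem, and we derive a contradiction.

If $m\equiv-2$, choose $s\in ND$ that acts as $-1$ on $A$ and normalizes $V$. By Lemma \ref{lem:tower}(iii), it acts on $N_i/N_{i-1}$ as $(-1)^{m-i+1}$, and so on $Z$ as $(-1)^{m+1}=-1$. But $ND$ centralizes $Z$.

If $m=1$, then $h$ has eigenvalues $\lambda^{-1}$ and $\lambda^2$ on $A$. It normalizes $\SL_2(q_0)$, so $\mathrm{PGL}_2(q_0)$ has a $p'$-element of order at least $(q-1)/3$. Since $(q_0^2-1)/3>q_0+1$, this forces $q_0=q$. The stabilizer of $\bar V$ in $\SL_2(q)$ does not normalize the non-scalar image of $\gen h$. But $DN_H(V)$ does, and this contradicts Lemma \ref{lem:components}(ii).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

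Consider all choices of a minimal bad group $G$, with its associated $P$, $V$ and $h$, together with a good group $H\in\GG$ such that
\[ \gen{P,h}\leq H,\qquad V\leq O_p(H),\qquad h\theta_H\neq1. \]
There is such a choice, by Proposition \ref{prop:bad}(iv). For any of them $h\notin\gen{E^H}$, because $\theta_H$ is trivial on $E$. So the results of Section \ref{sec:torus} apply. Make a choice with $P^*=H\cap T$ as large as possible.

Let $J$ be generated by the members of $\WW$ contained in $P^*$, and put $U=JC_{P^*}(J)$. By Proposition \ref{prop:torus}(ii), $h$ normalizes the subgroup $JO_p(H)$ of $S$. It permutes the members of $\WW$ in this subgroup, so it normalizes $J$. As $[C_H(V),h]=V\leq J$, it also normalizes $U$.

We have $V_1\cdots V_k\leq J$. By Proposition \ref{prop:bad}(iii), $C_T(U\phi)\leq Q\phi\leq P^*\phi$ for every $\phi\in\Hom_\F(P^*,S)$. It follows that $U$ is $T$-centric.

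Replace $H$ by $N_H(U)$, and then conjugate $G$ and $H$ by an element defined on $N_S(U)$, so that $U$ is fully normalized. Then $H\leq H^*=N_\LL(U)\in\GG$, and $V\leq U\leq O_p(H^*)$.

If $P^*<T$, then $H^*\cap T\geq N_T(P^*)>P^*$. So $H^*$ is good by the choice of $n$, and $h\theta_{H^*}=h\theta_H\neq1$ by Lemma \ref{lem:good}(i). This contradicts the maximality of $P^*$.

Hence $P^*=T$, and $M\leq H^*$. By Lemma \ref{lem:good}, $H^*$ is good and $h\theta_{H^*}\neq1$. Let $R=\gen{V^{H^*}}\leq T$ and $N=\gen{h^{H^*}}R$. By Proposition \ref{prop:torus}(i), $N/R$ is Goldschmidt. So is its subgroup $N_N(T)/R$, which has $p'$-index. Therefore $N_N(T)T/T$ is a normal Goldschmidt subgroup of $M/T$, and $N_N(T)\leq M_0$. By the Frattini argument $NT=\gen{T^{NT}}N_N(T)$, so $\theta_{H^*}$ is trivial on $N$. Since $h\in N$, this is a contradiction, and Theorem \ref{thm:main} is proved.\qed

\section{Corollaries of Theorem \ref{thm:main}}\label{sec:cor}

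If $O_p(\F/T)=1$ then $T^+=T$, which is Corollary \ref{cor:kernel}.

If $\F$ is simple and $T\neq1$, then $T^+=S$. So $S/T$ is normal in $\F/T$. Hence $\F/T$ is the fusion system of $(S/T)\rtimes\Gamma$, where $\Gamma$ is a complement to the inner automorphisms in $\Aut_{\F/T}(S/T)$. This proves Corollary \ref{cor:simple}.

For Corollary \ref{cor:jh}, recall from \cite{asch11} that if $\E$ is a normal subsystem of $\F$ on $S_0$, then the composition factors of $\F$ are those of $\E$ together with those of $\F/S_0$. Since $T^+/T$ is a normal $p$-subgroup of $\F/T$, the non-abelian composition factors of $\F/T$ are those of $\F/T^+$. These are composition factors of $\F$, because $T^+$ is based.

We finish by showing that the restriction on the prime cannot be weakened to $p$ odd. The example rests on the exceptional behaviour of $G_2(r)$ described in \cite{ff}.

\begin{example}\label{ex:three}
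Let $p=3$ and $K=G_2(19)$. The centre $Z$ of a Sylow $3$-subgroup of $K$ is strongly closed, and $N_K(Z)\cong\SL_3(19).2$ \cite{ff}. Let $W$ be a faithful $\mathbb F_3K$-module, let $\F$ be the fusion system of $G=W\rtimes K$, and let $T=WZ$.

Then $\F/T$ is the fusion system of $\PSL_3(19).2$. A Sylow $3$-subgroup of $\PSL_3(19)$ is non-abelian and has no proper, non-trivial strongly closed subgroup \cite{ff}, so $O_3(\F/T)=1$. On the other hand, $G$ has characteristic $3$, so every normal subsystem of $\F$ comes from a normal subgroup of $G$ \cite[Theorem II.7.5]{ako}. No normal subgroup of $G$ has $T$ as a Sylow $3$-subgroup, and so $T$ is not based.
\end{example}

\end{document}
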